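\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\THH}{\mathit{THH}}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Map}{\operatorname{Map}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{The B\"okstedt filtration as a suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P43, 55T99, 57T05, 13D03}
\keywords{Topological Hochschild homology, commutative $S$-algebra, Hopf
algebra, B\"okstedt spectral sequence, filtered spectrum}

\begin{abstract}
For a commutative $S$-algebra $R$, the skeleton filtration of $\THH(R)$ is the
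suspension of the two-step filtration $R \to R\wedge R$, formed among augmented
filtered commutative $R$-algebras. It is therefore a Hopf algebra before
homology is applied. This gives a short proof of the theorem of Angeltveit and
Rognes that the B\"okstedt spectral sequence is one of Hopf algebras when its
terms are flat. The proof needs no subdivision of the circle and no
verification of the Hopf algebra axioms, and it produces the structure already
at the $E^1$-term.
\end{abstract}

\maketitle

\section{Introduction}

B\"okstedt \cite{Bo} defined the topological Hochschild homology of an
$S$-algebra $R$ by realizing a simplicial spectrum $[q]\mapsto
R^{\wedge(q+1)}$. Its skeleta give a spectral sequence
\[
E^2_{**}(R) = HH_*(\Lambda) \Longrightarrow H_*(\THH(R);\F_p)\,,
\qquad \Lambda = H_*(R;\F_p)\,,
\]
of comodules over the dual Steenrod algebra $A_*$. For commutative $R$ one has
$\THH(R)\simeq R\otimes S^1$ \cite{MSV97}, and the cogroup structure of the
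circle turns $\THH(R)$ into a Hopf algebra over $R$, up to homotopy
\cite[IX.3.4]{EKMM97}. Angeltveit and Rognes \cite[Theorem~4.5]{AR05} proved
that the spectral sequence inherits this structure if its terms are flat over
$\Lambda$. This is the theorem behind their calculations for the image-of-$J$
spectra, and our purpose is to give it a simpler proof.

The obstacle is that the pinch map and the reflection are not simplicial maps
on $\Delta^1/\partial\Delta^1$. In \cite{AR05} they are defined on a circle with
two edges, and the Hopf algebra identities call for further subdivision and for
explicit simplicial homotopies. The coproduct on the spectral sequence is then
obtained by inverting a collapse map and an Eilenberg--Zilber map, from the
$E^2$-term on. Subdivisions are used in the same way in later work, such as
\cite{BGS22} and \cite[\S3.2]{Zh26}.

We avoid the obstacle by putting the filtration on the algebra instead of on the
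circle. Let $U$ be the filtered commutative $R$-algebra
\[
R \longrightarrow R\wedge R \overset{=}{\longrightarrow} R\wedge R
\overset{=}{\longrightarrow} \cdots
\]
with the multiplication as augmentation. In Section~3 we show that its
suspension $R\wedge_U R$ is the skeleton filtration of $\THH(R)$; see
Proposition~\ref{p:skeleton}. A suspension is a cogroup, so all the structure
maps, and all the identities between them, exist at the level of filtered
spectra. In Section~4 a K\"unneth argument carries them to the spectral
sequence, and this proves the theorem of Angeltveit and Rognes as
Theorem~\ref{t:main}. The general facts about filtered spectra that we use are
stated in Section~2. Section~5, which is not needed for Theorem~\ref{t:main},
identifies the resulting product and coproduct with the usual ones on the
Hochschild complex, and shows that the spectral sequence converges as one of
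Hopf algebras.

\medskip

Several of the ideas have earlier sources. The closest relative of
Proposition~\ref{p:skeleton} known to us is in Nuiten and Fu
\cite[\S4.1]{NF26}, who recover the bar filtration from the bar construction of
a filtered augmented algebra, in order to make a dual bar spectral sequence
multiplicative. Behind it lies the filtration of a tensor product with a based
space by the number of labeled points, which is natural for all based maps; see
McCord \cite{Mc69} and Kuhn \cite{Ku04}. Topological Hochschild homology of
filtered rings was studied by Brun \cite{Br00} and by Angelini-Knoll and Salch
\cite{AKS18}. The induction in Lemma~\ref{l:kunneth} is the one step that we
keep from \cite{AR05}, and we prove it in full. Our contribution is to apply
the filtered bar construction to $R\wedge R$ over $R$, where it is a suspension
of commutative algebras, so that the cogroup argument for $\THH(R)$ applies to
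its filtration as well.

\section{Filtered spectra}

We work in the $\infty$-category of spectra \cite{HA}. Thus a commutative
$S$-algebra is an $E_\infty$ ring spectrum, and smash products, colimits and
skeleta are derived. Fix a commutative $S$-algebra $R$, with no connectivity or
finiteness hypothesis. We write $H_*$ for mod~$p$ homology and $\Lambda =
H_*(R)$. Signs are governed by total degree.

A \emph{filtered spectrum} $X$ is a sequence $X_0\to X_1\to\cdots$. Let
$X_\infty$ be its colimit and let $\gr_s X = X_s/X_{s-1}$, where $X_{-1}=0$.
For a spectrum $M$, let $M(n)$ be the filtered spectrum that is zero in
filtrations $s<n$ and constant at $M$ for $s\ge n$. The convolution product
\[
(X\wedge Y)_s = \colim_{i+j\le s} X_i\wedge Y_j
\]
is symmetric monoidal, preserves colimits in each variable, and satisfies
$M(m)\wedge N(n)\simeq (M\wedge N)(m+n)$. The functors $M\mapsto M(0)$,
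$X\mapsto X_0$, $X\mapsto X_\infty$ and $X\mapsto\gr_* X$ are symmetric
monoidal and preserve colimits. See \cite[\S3]{Rot} or \cite[\S2]{GP18}. We
abbreviate $R(0)$ to $R$, and call its modules \emph{filtered $R$-modules}.

Each $X$ has a natural, strongly convergent spectral sequence of
$A_*$-comodules
\[
E^1_{s,t}(X) = H_{s+t}(\gr_s X) \Longrightarrow H_{s+t}(X_\infty)\,.
\]
The cross product on $E^1$-terms induces pairings $E^r(X)\otimes E^r(Y)\to
E^r(X\wedge Y)$ for all $r$. They satisfy the Leibniz rule, each is induced by
its predecessor, and the pairing of $E^\infty$-terms is compatible with the
cross product of the abutments \cite[Chapter~4]{HR24}. They are associative,
symmetric, unital and $A_*$-colinear, because these properties of the cross
product pass to subquotients. For filtered $R$-modules we therefore get
natural maps
\begin{equation}\label{e:kappa}
\kappa^r \colon E^r(X)\otimes_\Lambda E^r(Y) \longrightarrow E^r(X\wedge_R Y)\,.
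\end{equation}
These make $E^r$ a lax symmetric monoidal functor from the homotopy category of
filtered $R$-modules to $(\DD^r,\otimes_\Lambda)$. Here $\DD^r$ is the category
of bigraded $\Lambda$-modules in $A_*$-comodules, with a differential of
bidegree $(-r,r-1)$.

Finally, if $M$ and $N$ are ordinary $R$-modules and $H_*(M)$ is flat over
$\Lambda$, then the cross product is an isomorphism
\begin{equation}\label{e:flat}
H_*(M)\otimes_\Lambda H_*(N) \overset{\cong}{\longrightarrow}
H_*(M\wedge_R N)\,,
\end{equation}
by the K\"unneth spectral sequence \cite[IV.4.1]{EKMM97} over $H\F_p\wedge R$.

\section{Hopf algebra structure on the skeleton filtration}

Let $\CC$ be the $\infty$-category of augmented commutative $R$-algebras in
filtered spectra. It is cocomplete, with zero object $R$ and coproduct
$\wedge_R$, and its geometric realizations are formed in filtered spectra
\cite[\S\S3.2.3--3.2.4]{HA}.

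To construct $U$ as an object of $\CC$, note that the symmetric monoidal
functor $X\mapsto X_0$ has the right adjoint $\iota M = (M\to 0\to 0\to\cdots)$.
So $\iota$ is lax symmetric monoidal \cite[7.3.2.7]{HA}, and we can form the
pullback of filtered commutative algebras
\[
\widetilde R = R(0)\times_{\iota R}\iota S
= (S\to R\overset{=}{\to} R\overset{=}{\to}\cdots)\,.
\]

\begin{defn}
Let $U = R\wedge\widetilde R\in\CC$, with unit given by the left hand factor and
augmentation $\epsilon\colon R\wedge\widetilde R\to R\wedge R\to R$. Let $T =
R\wedge_U R$ be the suspension of $U$ in $\CC$.
\end{defn}

Writing $\bar R$ for the cofiber of $S\to R$, we have an equivalence of filtered
$R$-modules
\begin{equation}\label{e:cofiber}
U/R \simeq (R\wedge\bar R)(1)\,.
\end{equation}

Let $K\mapsto U\odot K$ be the colimit-preserving functor from based spaces to
$\CC$ that takes $S^0$ to $U$. Then $T = U\odot S^1$. There is a natural
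equivalence of augmented commutative $R$-algebras
\begin{equation}\label{e:colimit}
(U\odot K)_\infty\simeq R\otimes K\,,
\end{equation}
since both sides preserve colimits in $K$ and take $S^0$ to $R\wedge R$. The
simplicial circle $S^1_\bullet=\Delta^1/\partial\Delta^1$ has $q$ simplices in
degree~$q$ besides the base point. Hence $T$ is the realization of the
simplicial object
\[
B_q = U\odot S^1_q = U^{\wedge_R q}\,,
\]
and $(B_\bullet)_\infty = R\otimes S^1_\bullet$ is the cyclic bar construction
$[q]\mapsto R^{\wedge(q+1)}$ that defines $\THH(R)$.

\begin{prop}\label{p:skeleton}
The filtered $R$-module $T$ is equivalent to the skeleton filtration $s\mapsto
\sk_s\THH(R)$, compatibly with the equivalence $T_\infty\simeq\THH(R)$ of
\eqref{e:colimit}.
\end{prop}

\begin{proof}
As for any simplicial object in a stable $\infty$-category, the $n$-th layer
$\sk_n B/\sk_{n-1}B$ of the realization is the $n$-fold suspension of the
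cofiber of the latching map to $B_n$. The degeneracies insert units, so this
cofiber is the total cofiber of the $n$-fold smash power of $R\to U$, which is
$(U/R)^{\wedge_R n}$. By \eqref{e:cofiber},
\begin{equation}\label{e:layer}
\sk_n B/\sk_{n-1}B \simeq (\Sigma^n R\wedge\bar R^{\wedge n})(n)\,.
\end{equation}
Now consider the maps
\[
T_s \longleftarrow (\sk_s B)_s \longrightarrow (\sk_s B)_\infty
= \sk_s\THH(R)\,,
\]
which are natural in $s$ and commute with the maps to $T_\infty$. The first is
an equivalence because the layers with $n>s$ vanish in filtration~$s$. The
second is an equivalence because the layers with $n\le s$ are constant from
filtration~$s$ on.
\end{proof}

\begin{thm}\label{t:filtered}
The skeleton filtration of $\THH(R)$ is a commutative Hopf algebra in the
homotopy category of filtered $R$-modules. On $\THH(R)=R\otimes S^1$, its
product, coproduct and conjugation are induced by the fold map, the pinch map
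and the reflection of the circle.
\end{thm}

\begin{proof}
For $C\in\CC$ the set $[T,C]=\pi_1\Map_\CC(U,C)$ is naturally a group. So $T$
is a cogroup in the homotopy category of $\CC$, with structure maps obtained by
applying $U\odot(-)$ to those of $S^1$. The coproduct in $\CC$ is $\wedge_R$,
and the fold map is the multiplication, so the cogroup axioms are the axioms
for a commutative Hopf algebra over $R$. Now use Proposition~\ref{p:skeleton}
and \eqref{e:colimit}.
\end{proof}

\section{The B\"okstedt spectral sequence}

By Proposition~\ref{p:skeleton}, the B\"okstedt spectral sequence $E^r_{**}(R)$
is $E^r(T)$. Its initial term is the normalized Hochschild complex
\begin{equation}\label{e:E1}
E^1_{s,*}(R) = \Lambda\otimes\bar\Lambda^{\otimes s}\,,
\qquad \bar\Lambda = H_*(\bar R)\,,
\end{equation}
which is a free $\Lambda$-module.

\begin{lem}\label{l:kunneth}
Let $X$ and $Y$ be filtered $R$-modules. If $E^1(X),\dots,E^r(X)$ are flat over
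$\Lambda$, then the map $\kappa^r$ of \eqref{e:kappa} is an isomorphism.
\end{lem}

\begin{proof}
The case $r=1$ is \eqref{e:flat}, since $\gr_*$ is symmetric monoidal and
preserves colimits. Suppose that $\kappa^r$ is an isomorphism, and that both
$C=E^r(X)$ and $H(C)=E^{r+1}(X)$ are flat. Put $D=E^r(Y)$. It suffices to show
that
\[
H(C)\otimes_\Lambda H(D)\longrightarrow H(C\otimes_\Lambda D)
\]
is an isomorphism, since $\kappa^{r+1}$ is this map followed by $H(\kappa^r)$.

Let $Z$ and $I$ be the kernel and the image of $d^r$ on $C$. In filtration~$s$
we have exact sequences
\[
0\to Z_s\to C_s\to I_{s-r}\to 0
\qquad\text{and}\qquad
0\to I_s\to Z_s\to H(C)_s\to 0\,.
\]
The kernel of a surjection of flat modules is flat, and $I_s=0$ for $s<0$, so
$Z_s$ and $I_s$ are flat by induction on $s$. Tensoring the first sequence with
$D$ therefore gives a short exact sequence of complexes, whose connecting
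homomorphism is, up to sign, the map $I\otimes_\Lambda H(D)\to Z\otimes_\Lambda
H(D)$. By the second sequence and the flatness of $H(C)$, this map is injective
with cokernel $H(C)\otimes_\Lambda H(D)$. The claim follows.
\end{proof}

\begin{thm}[Angeltveit--Rognes]\label{t:main}
Let $R$ be any commutative $S$-algebra, with mod~$p$ homology $\Lambda$.

\textup{(a)} Suppose that $H_*(\THH(R))$ is $\Lambda$-flat. Then it is a
commutative Hopf algebra over $\Lambda$ in $A_*$-comodules, with coproduct
induced by the pinch map.

\textup{(b)} Suppose that $E^r_{**}(R)$ is $\Lambda$-flat for every $r\ge2$.
Then the B\"okstedt spectral sequence is one of commutative Hopf algebras over
$\Lambda$ in $A_*$-comodules. That is, each $E^r_{**}(R)$ with $r\ge1$ is such
a Hopf algebra, its structure maps commute with $d^r$, and they induce the
structure maps of $E^{r+1}_{**}(R)$. In particular, the coproduct
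\[
\psi\colon E^r_{**}(R)\longrightarrow E^r_{**}(R)\otimes_\Lambda E^r_{**}(R)
\]
satisfies $\psi d^r = (d^r\otimes1+1\otimes d^r)\psi$.

If flatness is assumed only for $2\le r\le r_0$, then \textup{(b)} holds for the
terms and differentials with $1\le r\le r_0$.
\end{thm}

\begin{proof}
We begin with (b). Assume that $E^2(T),\dots,E^r(T)$ are flat, and recall from
\eqref{e:E1} that $E^1(T)$ always is. By Lemma~\ref{l:kunneth}, with $X=T$ and
$Y$ a smash power of $T$, the maps
\[
E^r(T)^{\otimes_\Lambda n}\longrightarrow E^r(T^{\wedge_R n})
\]
are isomorphisms for all $n\ge0$. Thus $E^r$ is strong symmetric monoidal on the
full subcategory spanned by the smash powers of $T$. It therefore takes the
commutative Hopf algebra of Theorem~\ref{t:filtered} to a commutative Hopf
algebra in $\DD^r$. The structure maps on successive terms are compatible,
because they come from maps of filtered spectra and from the pairings
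$\kappa^r$. This proves (b) and the last assertion.

For (a), apply the same argument to $H_*$ and the smash powers of $T_\infty$,
with \eqref{e:flat} in place of Lemma~\ref{l:kunneth}.
\end{proof}

\section{The initial term and the abutment}

It remains to recognize the structure that we have constructed. We write
elements of \eqref{e:E1} in bar notation, with each entry between the bars
suspended once.

\begin{prop}\label{p:E1}
The product on $E^1_{**}(R)$ is the shuffle product, and the coproduct is given
by
\[
\psi(\lambda_0[\lambda_1|\dots|\lambda_s]) = \sum_{i=0}^s
\lambda_0[\lambda_1|\dots|\lambda_i]\otimes_\Lambda
[\lambda_{i+1}|\dots|\lambda_s]\,.
\]
\end{prop}

\begin{proof}
Call the grading by $\gr_*$ the weight. The algebra $\Gamma=H_*(\gr_* U)$ is
$\Lambda\oplus W$, where $W=\Lambda\otimes\bar\Lambda$ has weight~$1$, so
$W^2=0$ and $\epsilon(W)=0$. The pinch map of the suspension $T$ is
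\[
R\wedge_U R \overset{\simeq}{\longleftarrow} R\wedge_U U\wedge_U R
\longrightarrow R\wedge_U R\wedge_U R = T\wedge_R T\,,
\]
where the right hand map applies $\epsilon$ to the middle factor. Resolve each
$\wedge_U$ by its bar construction, filter by total simplicial degree, and apply
$H_*\gr_*$. This gives three spectral sequences, starting with the normalized
bar complexes over $\Lambda$
\[
B(\Lambda,\Gamma,\Lambda)\longleftarrow
B(\Lambda,\Gamma,\Gamma)\otimes_\Gamma B(\Gamma,\Gamma,\Lambda)
\longrightarrow B(\Lambda,\Gamma,\Lambda)^{\otimes_\Lambda 2}\,.
\]
The left hand map is induced by the resolution $B(\Gamma,\Gamma,\Lambda)\to
\Lambda$, and is a quasi-isomorphism. In the outer complexes the homological
degree equals the weight. So in each weight, all three spectral sequences have
$E^2$-term in a single column, and these chain maps compute the maps on
$H_*\gr_*$. For the left hand complex, the resulting identification with
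$E^1(T)$ is that of \eqref{e:layer} and \eqref{e:E1}.

For $w_1,\dots,w_s\in W$, consider the chain
\[
\sum_{i=0}^s\, [w_1|\dots|w_i]\,1\,[w_{i+1}|\dots|w_s]
\]
in the middle complex. It is a cycle: the two faces that move a given $w_i$ to
the middle position cancel, and all other faces vanish. It maps to
$[w_1|\dots|w_s]$ on the left, and to the asserted sum on the right.

It follows that the iterated coproduct $E^1_s\to(E^1_1)^{\otimes_\Lambda s}$ is
an isomorphism. Hence a map of graded $\Lambda$-coalgebras to $E^1$ is
determined by its components in filtrations $0$ and $1$. Our product and the
shuffle product are two such maps from $E^1\otimes_\Lambda E^1$, and they agree
in those filtrations because both are unital.
\end{proof}

The later terms are subquotients of $E^1$, and a conjugation is unique when it
exists. So Theorem~\ref{t:main} gives the standard Hopf algebra structure on
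$E^2_{**}(R)=HH_*(\Lambda)$, and on every term it gives the same structure as
in \cite[\S\S2 and~4]{AR05}.

\begin{prop}\label{p:abutment}
The hypothesis of Theorem~\ref{t:main}\textup{(b)} implies that of
Theorem~\ref{t:main}\textup{(a)}. Under it, $H_*(\THH(R))$ is a filtered Hopf
algebra with associated graded Hopf algebra $E^\infty_{**}(R)$.
\end{prop}

\begin{proof}
For any filtered spectrum, no $d^r$ with $r>s$ leaves filtration~$s$, so
$E^\infty_s=\colim_{r>s}E^r_s$. Hence $E^\infty(T)$ is flat, and $\kappa^\infty$
is an isomorphism for $X=Y=T$. The module $M=H_*(T_\infty)$ has an exhaustive
filtration, starting in filtration~$0$, with flat quotients, so it is flat.

Give $M\otimes_\Lambda M$ the tensor product filtration. The cross product to
$H_*((T\wedge_R T)_\infty)$ preserves filtrations, and $\kappa^\infty$ factors as
\[
\gr M\otimes_\Lambda\gr M \twoheadrightarrow \gr(M\otimes_\Lambda M)
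\longrightarrow E^\infty(T\wedge_R T)\,.
\]
Both of these maps are therefore isomorphisms, and the cross product is an
isomorphism of filtered modules. The structure maps of $M$ and of $E^\infty(T)$
are induced by the same maps of filtered spectra, which gives the result.
\end{proof}

\begin{thebibliography}{EKMM97}

\bibitem[AKS18]{AKS18} G. Angelini-Knoll and A. Salch, \emph{A May-type spectral
sequence for higher topological Hochschild homology}, Algebr. Geom. Topol. 18
(2018), 2593--2660.

\bibitem[AR05]{AR05} V. Angeltveit and J. Rognes, \emph{Hopf algebra structure on
topological Hochschild homology}, Algebr. Geom. Topol. 5 (2005), 1223--1290.

\bibitem[BGS22]{BGS22} A. M. Bohmann, T. Gerhardt and B. Shipley,
\emph{Topological coHochschild homology and the homology of free loop spaces},
Math. Z. 301 (2022), 411--454.

\bibitem[B\"o]{Bo} M. B\"okstedt, \emph{Topological Hochschild homology} and
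\emph{The topological Hochschild homology of $\mathbb Z$ and $\mathbb Z/p$},
preprints, Bielefeld.

\bibitem[Br00]{Br00} M. Brun, \emph{Topological Hochschild homology of
$\mathbb Z/p^n$}, J. Pure Appl. Algebra 148 (2000), 29--76.

\bibitem[EKMM97]{EKMM97} A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May,
\emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys
Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[GP18]{GP18} O. Gwilliam and D. Pavlov, \emph{Enhancing the filtered
derived category}, J. Pure Appl. Algebra 222 (2018), 3621--3674.

\bibitem[HR24]{HR24} A. Hedenlund and J. Rognes, \emph{A multiplicative Tate
spectral sequence for compact Lie group actions}, Mem. Amer. Math. Soc. 294
(2024); arXiv:2008.09095.

\bibitem[Ku04]{Ku04} N. J. Kuhn, \emph{The McCord model for the tensor product of
a space and a commutative ring spectrum}, Progr. Math. 215, Birkh\"auser, 2004;
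arXiv:math/0202042.

\bibitem[Lu15]{Rot} J. Lurie, \emph{Rotation invariance in algebraic
$K$-theory}, 2015.

\bibitem[Lu17]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mc69]{Mc69} M. C. McCord, \emph{Classifying spaces and infinite
symmetric products}, Trans. Amer. Math. Soc. 146 (1969), 273--298.

\bibitem[MSV97]{MSV97} J. McClure, R. Schw\"anzl and R. Vogt,
\emph{$\THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra}, J. Pure Appl.
Algebra 121 (1997), 137--159.

\bibitem[NF26]{NF26} J. Nuiten and J. Fu, \emph{Homotopy operations on higher Lie
algebras}, arXiv:2610.36942.

\bibitem[Zh26]{Zh26} J. Zha, \emph{Iterated topological Hochschild homology of
$\F_p$ at odd primes}, arXiv:2610.05137.

\end{thebibliography}

\end{document}
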